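\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathscr{S}(f)}
\newcommand{\Nd}{N(f)}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Neumann Lines Are Dense at the Wavelength Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Pxx, 58J50, 35B50}

\begin{abstract}
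The separatrices of a Laplacian eigenfunction on a surface are called Neumann
lines, and they cut the surface into Neumann domains. We prove that the inner
radius of every Neumann domain is at most $C\la^{-1/2}$, where $\la$ is the
eigenvalue. This holds on every closed surface, and for large $\la$ the
constant is absolute. We deduce a universal bound on the area-to-perimeter
ratio of Neumann domains and the sharp lower bound $c\sqrt{\la}$ on the length
of the Neumann lines, and we prove a Koebe-type estimate for the eigenfunction
inside a Neumann domain. Two other properties of nodal sets are shown to fail:
on a flat torus the Neumann lines may have length of order $\la$, and spherical
harmonics of a fixed degree have arbitrarily small Neumann domains. These
results address the four geometric problems posed by Band and Fajman.
\end{abstract}

\keywords{Neumann domains, Neumann lines, inner radius, Laplacian
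eigenfunctions, Morse-Smale complexes, minimum principle}

\maketitle

\section{Introduction}

\noindent The metric theory of nodal sets starts from one fact: an eigenfunction
with eigenvalue $\la$ vanishes somewhere in every ball of radius $C\la^{-1/2}$.
On surfaces this is the basis of Br\"uning's lower bound $c\sqrt\la$ for the
nodal length \cite{Br}. The matching upper bound, conjectured by Yau, was proved
for analytic metrics in \cite{DF} and has been announced for smooth surfaces in
\cite{OA}. A second partition of the surface, into \emph{Neumann domains}
bounded by \emph{Neumann lines}, was proposed by Zelditch \cite{Zel} and by
McDonald and Fulling \cite{MF}. Band and Fajman \cite{BF} determined its
topology and ended their paper with seven problems. The last four concern
geometry: they ask for bounds on the length of the Neumann lines, and on the
area, the outer radius and the inner radius of a Neumann domain. Later work has
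treated the spectral position of Neumann domains \cite{ABBE,BCE,BET} and their
number \cite{Kis}, as well as the number of critical points \cite{BLS,GY,XYZ}. In
particular, Gu and Yau \cite{GY} and Xie, Yau and Zhang \cite{XYZ} have shown
that the number of critical points grows with $\la$ on all closed surfaces
except certain tori. Such counts do not restrict the shape of an individual
domain, and as far as we know the four geometric problems have remained open.
They are the subject of this paper.

\subsection{Preliminaries}

Let $(M,g)$ be a smooth, closed, connected and orientable Riemannian surface.
We consider real solutions of
\begin{equation}
-\Delta_g f=\la f,\qquad \la>0,
\end{equation}
all of whose critical points are non-degenerate, and call them
\emph{Morse-eigenfunctions}. The set of saddle points of $f$ is denoted by $\Sd$
and is always assumed to be non-empty. For a critical point $x$ we write
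$W^s(x)$ and $W^u(x)$ for its stable and unstable manifolds under the flow of
$-\nabla f$. The open geodesic ball of radius $r$ about $x$ is $B_r(x)$, the
Euclidean disc $\{|z|<r\}$ is $\D_r$, and length means one-dimensional Hausdorff
measure.

\subsection{Definitions and main results}

The following notions are taken from \cite{BF}.

\begin{defn}\label{def:ND}
A \emph{Neumann domain} of $f$ is a connected component of
$W^s(p)\cap W^u(q)$, for a local minimum $p$ and a local maximum $q$. The
\emph{Neumann line set} $\Nd$ is the closure of the union of the stable and
unstable manifolds of all saddle points.
\end{defn}

The Neumann domains are open and simply connected, and $M$ is the disjoint union
of these domains and $\Nd$ \cite[proposition 1.3 and theorem 1.4]{BF}. Our main
result describes their geometry.

\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. For every
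$(M,g)$ as above there is $\la_0$ such that, if $f$ is a Morse-eigenfunction
with eigenvalue $\la\geq\la_0$ and $\Omega$ is a Neumann domain of $f$, then the
following claims hold.

\smallskip\noindent\underline{Inner radius}
\begin{enumerate}[label=(\roman*),series=main]
\item\label{it:inradius} $\Omega$ contains no ball of radius $C\la^{-1/2}$.
Equivalently, every ball of this radius meets $\Nd$.
\end{enumerate}

\noindent\underline{Growth of $f|_\Omega$}
\begin{enumerate}[label=(\roman*),resume=main]
\item\label{it:koebe} If $B_r(x)\subset\Omega$, then
$\sup_{B_{r/2}(x)}|f|\leq C\big(|f(x)|+r|\nabla f(x)|\big)$.
\end{enumerate}

\noindent\underline{Area and length}
\begin{enumerate}[label=(\roman*),start=3]
\item\label{it:area} $\area(\Omega)\leq C\la^{-1/2}\length(\partial\Omega)$.
\item\label{it:length} For all $x\in M$ and $r\geq C\la^{-1/2}$,
\[
\length\big(\Nd\cap B_r(x)\big)\geq c\sqrt\la\,\area\big(B_{r/2}(x)\big).
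\]
In particular, $\length(\Nd)\geq c\sqrt\la\,\area(M)$.
\end{enumerate}
\end{thm}

Since $M$ has finite diameter, claim \ref{it:inradius} holds for all eigenvalues
if $C$ is allowed to depend on $(M,g)$. It solves problem 7 of
\cite[section 6]{BF}. The powers of $\la$ in \ref{it:inradius}, \ref{it:area}
and \ref{it:length} are optimal, because the Neumann domains of
$\cos(2\pi nx)\cos(2\pi ny)$ on the unit torus are squares of side
$\pi\la^{-1/2}$. Claim \ref{it:koebe} is an analogue of Koebe's growth theorem
for univalent functions. It shows that high vanishing order and fast growth of
$f$ can occur only close to the Neumann lines.

\begin{rem}\label{rem:area}
Problem 5 of \cite{BF} asks for an upper bound on $\area(\Omega)$. No bound
which tends to zero with $1/\la$ can hold on all surfaces, since the
eigenfunctions of Jakobson and Nadirashvili \cite{JN} have a bounded number of
Neumann domains (see \cite[section 5]{BF}). Claim \ref{it:area} gives a bound
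which does hold in general. It says that the ratio
\[
\rho(\Omega)=\sqrt\la\,\area(\Omega)/\length(\partial\Omega)
\]
is bounded by an absolute constant. This ratio was studied for nodal domains in
\cite{EGJS} and for Neumann domains in \cite{ABBE,BET}. There it is bounded in
terms of the position of $f|_\Omega$ in the Neumann spectrum of $\Omega$, but
that position is itself unbounded \cite[proposition 1.7]{BF}.
\end{rem}

For nodal domains, the analogue of \ref{it:inradius} follows at once from the
monotonicity of Dirichlet eigenvalues. Neumann eigenvalues have no such
monotonicity. Nor can one argue by finding a critical point in the ball: the
functions $e^{\alpha x}\cos(\sqrt{1+\alpha^2}\,y)$, $\alpha\neq0$, solve
$\Delta u+u=0$ in the whole plane and have none. The Neumann line that we must
find may come from a saddle point very many wavelengths away.

The proof therefore combines local and global arguments. By maximizing $|f|$
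against a weight, we show that a large ball in $\Omega$ contains a region where
$f$ resembles either the exponentially growing wave above or a plane wave. The
first possibility contradicts the topology of $\Omega$. In the second, a crest
of the plane wave has to end somewhere inside $\Omega$, and we show that this
contradicts a minimum principle for $|\nabla f|^2+\frac\la2f^2$.

Several of the tools are known. Maximum and minimum principles for expressions
$|\nabla f|^2+\beta f^2$ belong to the classical theory of $P$-functions
\cite{Sp}. The case $\beta=\la$ is central in \cite{GY,XYZ}, and the case
$\beta=\la/2$ appears in Dong's work on nodal sets \cite{Dong}. Rescaling an
eigenfunction about its maximum was discussed in \cite{EJN}, and choosing the
center of a rescaling by a weighted maximum is the device of Zalcman's lemma
\cite{Zal}.

Claim \ref{it:length} is the lower bound in problem 4 of \cite{BF}, and it is
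the counterpart of Br\"uning's theorem. The counterpart of Yau's upper bound is
false, even for a flat metric.

\begin{prop}\label{prop:long}
On the flat hexagonal torus there is a sequence of Morse-eigenfunctions with
$\la\to\infty$ and $\length(\Nd)\geq c\la$.
\end{prop}

By \cite[theorem 4.2]{BF}, some of the Neumann domains of an eigenfunction have
outer radius at least $c\la^{-1/2}$. Problem 6 of \cite{BF} asks whether all of
them do. The answer is negative.

\begin{prop}\label{prop:small}
Let $n\geq5$. On the round sphere, Morse-eigenfunctions with eigenvalue $n(n+1)$
have Neumann domains of arbitrarily small diameter.
\end{prop}

Section \ref{sec:closed} contains the proof of claims \ref{it:inradius} and
\ref{it:koebe}. In section \ref{sec:boundary} the bound on the inner radius is
carried over to surfaces with Dirichlet boundary (theorem \ref{thm:boundary}).
Section \ref{sec:geometry} deals with area, length and outer radius. There we
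prove claims \ref{it:area} and \ref{it:length} and the two propositions.

\section{The inner radius of Neumann domains - manifolds without boundary}
\label{sec:closed}

\subsection{Cells and their limits}

Replacing $g$ by $\la g$, we assume in this section that $\la=1$. High frequency
then means that the metric is almost Euclidean on large balls.

\begin{defn}
Let $0<\delta\leq\frac1{10}$. A closed surface $(M,g)$ is \emph{$\delta$-flat}
if for every $y\in M$ there is an embedding $\psi_y:\D_{1/\delta}\to M$ with
\[
\psi_y(0)=y,\qquad \psi_y^*g=G\,|dz|^2,\qquad \|G-1\|_{C^3}\leq\delta .
\]
\end{defn}

By the existence of isothermal coordinates and compactness, for any $(M,g)$ and
$\delta$ the surface $(M,\la g)$ is $\delta$-flat once $\la$ is large. The Gauss
curvature of a $\delta$-flat surface is $O(\delta)$. In the chart $\psi_y$ the
equation reads $\Delta_0f+Gf=0$, where $\Delta_0$ is the Euclidean Laplacian. By
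interior estimates, a locally bounded sequence of solutions of such equations
has a subsequence which converges in $C^3_{\rm loc}$.

Only one property of Neumann domains enters the proof.

\begin{defn}
A \emph{cell} is a pair $(\Omega,f)$, where $\Omega\subset M$ is open,
$-\Delta_gf=f$ in $\Omega$, and $f$ is the first component of a diffeomorphism
from $\Omega$ onto $I\times\R$, for some open interval $I$.
\end{defn}

Thus $\Omega$ is homeomorphic to the plane, $f$ has no critical points in it,
each level set is a properly embedded line, and the sets $\{f>t\}$ and $\{f<t\}$
are connected. Multiplying $f$ by a non-zero constant gives another cell.

\begin{lem}\label{lem:cell}
If $\Omega$ is a Neumann domain of $f$, then $(\Omega,f)$ is a cell.
\end{lem}

\begin{proof}
The domain $\Omega$ is a union of flow lines from $q$ to $p$. Each of them
crosses every level in $I=(f(p),f(q))$ exactly once, transversally. Hence the
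flow gives a diffeomorphism $\Omega\to I\times Z$ with first component $f$,
where $Z$ is one of the level sets. As $\Omega$ is connected and simply
connected, the one-dimensional manifold $Z$ is diffeomorphic to $\R$.
\end{proof}

\begin{defn}
Let $(\Omega_j,f_j)$ be cells on surfaces $(M_j,g_j)$, and let $U$ be a disc or
the whole plane. A function $u$ on $U$ is a \emph{limit} of these cells if there
are embeddings $\Psi_j:U_j\to\Omega_j$, with open sets $U_j$ exhausting $U$, and
constants $c_j\neq0$, such that $c_jf_j\circ\Psi_j\to u$ in $C^3_{\rm loc}(U)$.
\end{defn}

A zero of $\nabla u$ with non-zero index persists under small perturbations.
Therefore
\begin{equation}\label{eq:index}
\text{a limit of cells has no isolated critical point of non-zero index.}
\end{equation}
We will use the following consequence twice. Let $u$ be a limit of cells with
$\Delta_0u+u=0$ and $|u|\leq u(0)=1$. Its Hessian at $0$ is non-positive, has
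trace $-1$, and is degenerate by \eqref{eq:index}. So
\begin{equation}\label{eq:rankone}
\text{the eigenvalues of }\nabla^2u(0)\text{ are }-1\text{ and }0 .
\end{equation}

We also need two classical results.

\begin{lem}[Bernstein's inequality, {\cite[chapter 11]{Boas}}]\label{lem:bernstein}
Let $h$ be a bounded function on $\R$ whose Fourier transform is supported in
$[-1,1]$. Then $|h'(t)|\leq\sup|h|$ for all $t$. If equality holds at some
point, then $h$ is a linear combination of $\cos t$ and $\sin t$.
\end{lem}

\begin{lem}[Beurling's estimate, {\cite[section III.9]{GM}}]\label{lem:beurling}
There is an absolute constant $c_0>0$ with the following property. Let $W\geq0$
be continuous on $\overline{\D}_{2r}$ and superharmonic in $\D_{2r}$. If
$W\geq1$ on an arc which joins $\D_r$ to $\partial\D_{2r}$, then $W(0)\geq c_0$.
\end{lem}

\subsection{Proofs of lemmata}

The first lemma rules out exponentially growing waves. It is purely
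topological.

\begin{lem}\label{lem:cross}
The function $u(x,y)=e^{\alpha x}\cos y$ on $\R^2$, with $\alpha>0$, is not a
limit of cells.
\end{lem}

\begin{proof}
Define $L$ by $e^{\alpha L}=3$, and consider the polygonal arcs
\begin{align*}
\gamma_+&:\ (L,0)\to(0,0)\to(0,2\pi)\to(L,2\pi),\\
\gamma_-&:\ (L,\pi)\to(-1,\pi)\to(-1,3\pi)\to(L,3\pi).
\end{align*}
They meet only at $(0,\pi)$, where they cross transversally. We have $u\geq-1$
on $\gamma_+$ and $u=3$ at its endpoints, while $u\leq1$ on $\gamma_-$ and
$u=-3$ at its endpoints.

If $u$ were a limit of cells, some cell $(\Omega,f)$ would contain two arcs
which cross in the same way and satisfy
\[
f>-2\text{ on }\gamma_+,\quad f>2\text{ at its endpoints},\qquad
f<2\text{ on }\gamma_-,\quad f<-2\text{ at its endpoints}.
\]
Join the endpoints of $\gamma_+$ within the connected set $\{f>2\}$, and those
of $\gamma_-$ within $\{f<-2\}$. This creates no new intersection between the
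two curves. We obtain two closed curves in $\Omega\cong\R^2$ with a single,
transversal, intersection. This is impossible.
\end{proof}

Next comes the minimum principle. For a cell $(\Omega,f)$ put
\[
P=|\nabla f|^2+\tfrac12f^2 .
\]

\begin{lem}\label{lem:minimum}
If the Gauss curvature satisfies $K<\frac12$, then $P$ has no local minimum in
$\Omega$.
\end{lem}

\begin{proof}
Let $H=\nabla^2f$. At a critical point of $P$ we have
$H\nabla f=-\frac12f\,\nabla f$. Since $\nabla f\neq0$ and
$\operatorname{tr}H=-f$, both eigenvalues of $H$ equal $-\frac12f$, so that
$|H|^2=\frac12f^2$. At that point Bochner's formula gives
\[
\tfrac12\Delta_gP=|H|^2+(K-1)|\nabla f|^2+\tfrac12\big(|\nabla f|^2-f^2\big)
=\big(K-\tfrac12\big)|\nabla f|^2<0 .\qedhere
\]
\end{proof}

The following lemma rules out bounded waves and is the main step of the proof.

\begin{lem}\label{lem:crest}
Let $(\Omega_j,f_j)$ be cells on $\delta_j$-flat surfaces, with $\delta_j\to0$.
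They have no limit $u$ on $\R^2$ such that $|u|\leq u(0)=1$ and such that
$\Psi_j^*g_j$ tends to the Euclidean metric in $C^3_{\rm loc}$.
\end{lem}

\begin{proof}
Suppose that $u$ is such a limit, and absorb the constants $c_j$ into $f_j$.
Then $\Delta_0u+u=0$. We mostly omit the index $j$, and $o(1)$ refers to
$j\to\infty$.

\smallskip\noindent\emph{Step 1. A segment across three crests.}
By \eqref{eq:rankone} we may rotate the coordinates so that
$\nabla^2u(0)=-dx^2$. Put $h(t)=u(t,0)$. The Fourier transform of the bounded
function $u$ is supported on the unit circle, so that of $h$ is supported in
$[-1,1]$. Lemma \ref{lem:bernstein} gives $|h'|\leq1$. Since $h''(0)=-1$, the
case of equality applies to $h'$. Together with $h(0)=1$ and $h'(0)=0$ this
yields $h(t)=\cos t$.

It follows that $f(\Psi(t,0))\to\cos t$ in $C^2[-\pi,\pi]$. Hence, for any fixed
small $\eta>0$ and all large $j$, there is a subarc $\sigma$ of
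$\Psi((-\pi,\pi)\times\{0\})$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|f|\leq1+\eta$ on $\Psi(\D_{10})$.
\item $f=-(1-\eta)$ at both endpoints of $\sigma$. The derivative of $f$ along
$\sigma$ vanishes at exactly one point, where $f$ has a maximum of height at
least $1-\eta$.
\item $P\geq\frac12(1-\eta)^2$ on $\sigma$.
\end{enumerate}
For (c) we have used $\sin^2t+\frac12\cos^2t\geq\frac12$. By a diagonal argument
these properties hold with $\eta=\eta_j>0$, for a sequence $\eta_j\to0$. We fix
such a sequence.

\smallskip\noindent\emph{Step 2. The region enclosed by the segment.}
Let $\ell$ be the subarc of the line $\{f=-(1-\eta)\}$ which joins the endpoints
of $\sigma$. By (b), $\sigma\cup\ell$ is a Jordan curve in $\Omega\cong\R^2$. It
bounds a domain $D$ whose closure is a compact subset of $\Omega$. We know
nothing about the size or the shape of $D$. However, $f$ has no critical points,
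and $P$ has no local minimum by lemma \ref{lem:minimum}. As
$P\geq\frac12f^2=\frac12(1-\eta)^2$ on $\ell$, we get from (a) and (c) that
\begin{equation}\label{eq:inD}
|f|\leq1+\eta\quad\text{and}\quad P\geq\tfrac12(1-\eta)^2
\qquad\text{on }\overline D .
\end{equation}

Let $\sigma_0$ be the subarc of $\sigma$ on which $f\geq1-2\eta$, and let
$\ell_0$ be the subarc of the line $\{f=1-2\eta\}$ which joins its endpoints.
This line crosses $\partial D$ at exactly these two points, transversally, so
$\ell_0\subset\overline D$. The Jordan curve $\sigma_0\cup\ell_0$ therefore
bounds a closed disc $T\subset\overline D$, on which $f\geq1-2\eta$. One should
think of $T$ as the top of the middle crest, followed from $\sigma$ to its end.
On $\ell_0$, the second bound in \eqref{eq:inD} gives
\begin{equation}\label{eq:gradlower}
|\nabla f|^2\geq\tfrac12\big((1-\eta)^2-(1-2\eta)^2\big)\geq\tfrac12\eta .
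\end{equation}

\smallskip\noindent\emph{Step 3. A neighborhood of $T$ of fixed width.}
Fix $r_1\in(0,1)$ with $4r_1^2\leq c_0/2$. We claim that, for large $j$ and all
$y\in T$,
\begin{equation}\label{eq:disc}
\psi_y(\D_{r_1})\subset\Omega\quad\text{and}\quad
|f|\leq1+\eta\text{ on }\psi_y(\D_{r_1}).
\end{equation}
If $\psi_y(\overline\D_{2r_1})$ meets $\sigma$, then it is contained in
$\Psi(\D_{10})$, and the claim follows from (a). Suppose that it does not meet
$\sigma$. Then $y\in D$, and by \eqref{eq:inD} it is enough to show that
$\psi_y(\D_{r_1})\subset D$.

Assume the contrary. Then $\ell$ meets $\psi_y(\D_{r_1})$. Its endpoints lie on
$\sigma$, so in the chart $\psi_y$ it contains an arc which joins $\D_{r_1}$ to
$\partial\D_{2r_1}$. Put
\[
v=1+\eta-f,
\]
and define $w$ on $\overline\D_{2r_1}$ to be $\min(v,1)$ at points of $D$ and
$1$ elsewhere. The part of $\partial D$ in this disc lies in $\ell$, where
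$v=2$, so $w=1$ near it. In $D$ we have $v\geq0$ and $\Delta_0v=Gf\leq4$. Hence
$w$ is continuous and non-negative, and $\Delta_0w\leq4$ in the sense of
distributions. Lemma \ref{lem:beurling}, applied to $W=w+4r_1^2-|z|^2$, gives
\[
c_0\leq W(0)\leq3\eta+4r_1^2\leq3\eta+c_0/2 .
\]
This fails for large $j$, and \eqref{eq:disc} is proved.

\smallskip\noindent\emph{Step 4. The Hessian and the gradient on $T$.}
Take any points $y_j\in T_j$. By \eqref{eq:disc}, a subsequence of
$f_j\circ\psi_{y_j}$ converges in $C^3_{\rm loc}(\D_{r_1})$ to a limit of cells
to which \eqref{eq:rankone} applies. Consequently the eigenvalues of
$\nabla^2f$ are $-1+o(1)$ and $o(1)$, uniformly on $T$. In particular they are
distinct. Since $T$ is a closed disc, there is a continuous unit vector field
$e$ on $T$ which consists of eigenvectors for the eigenvalue close to $-1$.

Let $y\in T$ and let $e^\perp$ be a unit vector at $y$ orthogonal to $e$. By
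\eqref{eq:disc}, the function $V(\tau)=v(\exp_y(\tau e^\perp))$ is non-negative
on the interval $|\tau|\leq r_1/2$, and its third derivative is uniformly
bounded there. Moreover $V(0)\leq3\eta$ and $V''(0)=o(1)$. For any fixed $L>0$,
Taylor's formula at $\tau=\pm L\sqrt\eta$ gives
\[
0\leq3\eta-L\sqrt\eta\,|V'(0)|+o(\eta).
\]
As $L$ is arbitrary, we conclude that
\begin{equation}\label{eq:along}
\langle\nabla f,e^\perp\rangle=o(\sqrt\eta)\qquad\text{uniformly on }T .
\end{equation}

\smallskip\noindent\emph{Step 5. The contradiction.}
By \eqref{eq:gradlower} and \eqref{eq:along}, we have
$|\langle\nabla f,e\rangle|\geq\frac12\sqrt\eta$ on $\ell_0$. Since $\ell_0$ is
connected, $\langle\nabla f,e\rangle$ has the same sign at its two endpoints.

These are also the endpoints of $\sigma_0$. The arc $\Psi^{-1}(\sigma_0)$
shrinks to the origin, where $\nabla^2u=-dx^2$. After replacing $e$ by $-e$ if
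necessary, the unit tangent of $\sigma$ therefore equals $e+o(1)$ along all of
$\sigma_0$. At each of the two endpoints, the derivative of $f$ along $\sigma$
is then
\[
(1+o(1))\langle\nabla f,e\rangle+o(\sqrt\eta),
\]
and so it has the sign of $\langle\nabla f,e\rangle$. By (b), this derivative is
positive at one endpoint and negative at the other. This contradiction proves
the lemma.
\end{proof}

It remains to produce one of the two forbidden limits. No bound on the growth of
$f$ is available, and a weight takes its place.

\begin{lem}\label{lem:blowup}
Let $(\Omega_j,f_j)$ be cells on $\delta_j$-flat surfaces, with $\delta_j\to0$.
Suppose that $\psi_{x_j}(\overline\D_{r_j})\subset\Omega_j$, where
$r_j<1/\delta_j$, and let $m_j\to\infty$. In the chart $\psi_{x_j}$, let $y_j$
be a point of $\overline\D_{r_j}$ at which
\begin{equation}\label{eq:weight}
|f_j(z)|\,(r_j^2-|z|^2)^{m_j}
\end{equation}
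is maximal. Then, for all large $j$, we have $|y_j|\leq r_j/2$ and $r_j<m_j$.
\end{lem}

\begin{proof}
Otherwise we pass to a subsequence on which $|y|>r/2$ or $r\geq m$. Note that
$|y|<r$ and $f(y)\neq0$. Put
\[
\phi(z)=-m\log(r^2-|z|^2),\qquad d=r-|y|,\qquad
\omega=\big(1+|\nabla\phi(y)|^2\big)^{1/2}.
\]
We have $\omega d\geq m/2$. Indeed, if $|y|>r/2$, then
\[
|\nabla\phi(y)|\,d=\frac{2m|y|}{r+|y|}\geq\frac{2m}3,
\]
and if $|y|\leq r/2$, then $r\geq m$ and $d\geq m/2$. Furthermore, the operator
norm of $\nabla^2\phi(z)$ is at most $6m/(r-|z|)^2$, which is at most $24m/d^2$
for $|z-y|\leq d/2$.

Define
\[
u_j(\zeta)=\frac{f(y+\zeta/\omega)}{f(y)},\qquad
a_j=\frac{\nabla\phi(y)}{\omega}.
\]
For $|\zeta|\leq m/4$, the choice of $y$ and Taylor's formula give
\[
|u_j(\zeta)|\leq\exp\big(\phi(y+\zeta/\omega)-\phi(y)\big)
\leq\exp\big(a_j\cdot\zeta+48|\zeta|^2/m\big).
\]
Also $\Delta_0u_j+\omega^{-2}G(y+\zeta/\omega)\,u_j=0$. Along a subsequence,
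$a_j\to a$, $\omega^{-1}\to\kappa$, and $u_j$ converges to a limit of cells $u$
on $\R^2$, with
\[
\Delta_0u+\kappa^2u=0,\qquad |u(\zeta)|\leq e^{a\cdot\zeta},\qquad u(0)=1,
\qquad |a|^2+\kappa^2=1 .
\]

If $a=0$, then $\omega\to1$, the rescaled metrics tend to the Euclidean metric,
and $|u|\leq u(0)=1$. This contradicts lemma \ref{lem:crest}.

If $a\neq0$, the bounded function $w=e^{-a\cdot\zeta}u$ satisfies
$\Delta_0w+2a\cdot\nabla w+w=0$. Its Fourier transform is supported where
$1-|\xi|^2+2ia\cdot\xi=0$, that is, at the two unit vectors $\pm\xi_0$
orthogonal to $a$. Being bounded, real and non-zero, $w$ has the form
$A\cos(\xi_0\cdot\zeta+\vartheta)$ with $A>0$. After a Euclidean motion, $u$ is
the function of lemma \ref{lem:cross} with $\alpha=|a|$. This is again a
contradiction.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}\ref{it:inradius},\ref{it:koebe}}

By lemma \ref{lem:cell} and scaling, both claims follow from the next statement.

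\begin{prop}\label{prop:cells}
There are absolute constants $\delta_0,R_0,C_0>0$ such that every cell
$(\Omega,f)$ on a $\delta_0$-flat surface has the following properties.
\begin{enumerate}
\item $\Omega$ contains no ball of radius $R_0$.
\item If $B_r(x)\subset\Omega$, then
$\sup_{B_{r/2}(x)}|f|\leq C_0\big(|f(x)|+r|\nabla f(x)|\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
[(1)] If the claim is false, then for every large $j$ there is a cell on a
$(1/j)$-flat surface which contains a ball $B_j(x_j)$. This ball contains
$\psi_{x_j}(\overline\D_{j/2})$. Lemma \ref{lem:blowup}, with $r_j=m_j=j/2$,
gives a contradiction.

\smallskip\noindent
[(2)] Lemma \ref{lem:blowup} implies that there is an absolute integer $m$ with
the following property. On a $(1/m)$-flat surface, whenever $r<m$ and
$\psi_x(\overline\D_r)$ lies in a cell, all maximum points of
$|f|(r^2-|z|^2)^m$ belong to $\overline\D_{r/2}$. Indeed, counterexamples for
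all large $m$ would form a sequence which contradicts the lemma. The same
argument shows that $m$ may be chosen larger than $R_0$. We fix such an $m$.

If (2) is false, there are cells on $\delta_j$-flat surfaces, $\delta_j\to0$,
and balls $B_{r_j}(x_j)\subset\Omega_j$, such that
\begin{equation}\label{eq:koebefails}
\sup_{B_{r_j/2}(x_j)}|f_j|>j\big(|f_j(x_j)|+r_j|\nabla f_j(x_j)|\big).
\end{equation}
By (1) we have $r_j<R_0$. Put $s_j=\frac9{10}r_j$. For large $j$,
\[
B_{r_j/2}(x_j)\subset\psi_{x_j}(\D_{2s_j/3}),\qquad
\psi_{x_j}(\overline\D_{s_j})\subset\Omega_j .
\]
In the chart $\psi_{x_j}$, let $y_j$ maximize $|f_j|(s_j^2-|z|^2)^m$ on
$\overline\D_{s_j}$, and put $u_j(\zeta)=f_j(s_j\zeta)/f_j(y_j)$. Then
$|u_j(\zeta)|\leq(1-|\zeta|^2)^{-m}$ on $\D_1$, and $u_j=1$ at a point of
$\overline\D_{1/2}$. A subsequence converges to a limit of cells $u\not\equiv0$
on $\D_1$, which solves $\Delta_0u+\kappa^2u=0$ with $\kappa=\lim s_j$.

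The functions $u_j$ are uniformly bounded on $\D_{2/3}$, so
\eqref{eq:koebefails} gives $u(0)=0$ and $\nabla u(0)=0$. As $u$ is real
analytic, its Taylor series at $0$ begins with a non-zero harmonic polynomial of
some degree $k\geq2$. The origin is then an isolated critical point of index
$1-k\neq0$, in contradiction to \eqref{eq:index}.
\end{proof}

We may increase $R_0$ and decrease $\delta_0$. From now on we assume that
$R_0\geq4$ and $1/\delta_0\geq10R_0$.

\section{Manifolds with Dirichlet boundary}\label{sec:boundary}

\noindent We use the setting of \cite[section 3]{BF}. Thus $M$ is a simply
connected compact subset of a closed Riemannian surface $\mathbf M$, with
piecewise smooth boundary and non-zero angles. The function $f$ is a Dirichlet
Morse-eigenfunction on $M$ which has a saddle point and extends to a Morse
function on a neighborhood of $M$. There are now two kinds of Neumann domains.
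The \emph{inner} ones are given by definition \ref{def:ND}. The \emph{boundary}
ones consist of flow lines which join $\partial M$ to an extremum. By
\cite[theorem 3.13]{BF}, inner Neumann domains are simply connected, and on a
boundary Neumann domain $f$ has a constant sign away from $\partial M$.

\begin{thm}\label{thm:boundary}
Let $M$ and $f$ be as above. If $\la\geq\la_0(\mathbf M)$, then no Neumann
domain of $f$, inner or boundary, contains a ball of radius $R_0\la^{-1/2}$
which lies in the interior of $M$.
\end{thm}

\begin{proof}
Scale the metric so that $\la=1$ and $\mathbf M$ is $\delta_0$-flat.

At a non-critical point of $\partial M$ the gradient of $f$ is transversal to
the boundary. A flow line which runs in $M$ from a maximum to a minimum
therefore avoids $\partial M$. Hence an inner Neumann domain is an open subset
of the interior of $M$, and the proof of lemma \ref{lem:cell} shows that it is a
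cell on $\mathbf M$. Proposition \ref{prop:cells} applies to it.

If a boundary Neumann domain contained such a ball, then $f$ would have a
constant sign on some $\psi_x(\overline\D_3)$. Pairing the equation
$\Delta_0f+Gf=0$ with the first Dirichlet eigenfunction of $\D_3$ gives
$j_0^2/9\geq\min G\geq\frac9{10}$, where $j_0$ is the first zero of the Bessel
function $J_0$. This is false, since $j_0<\frac52$.
\end{proof}

\section{Area, length and outer radius}\label{sec:geometry}

\subsection{On the area of Neumann domains and the length of Neumann lines}

In this subsection we again scale so that $\la=1$ and $M$ is $\delta_0$-flat. A
ball of radius $r\leq3R_0$ then has area at most $2\pi r^2$. We use the fact
that a compact connected set which meets both a point $x$ and the complement of
$B_r(x)$ has length at least $r$ inside $B_r(x)$.

\begin{proof}[Proof of theorem \ref{thm:main}\ref{it:area}]
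As $\Omega$ is homeomorphic to the plane, it is exhausted by closed discs $Q_i$
for which $\Omega\setminus Q_i$ is connected. So
$\partial\Omega=\bigcap_i\overline{\Omega\setminus Q_i}$ is connected. Let $L$
be its length, which we may assume to be finite.

Suppose that $L\geq1$, and choose a maximal $1$-separated subset of
$\partial\Omega$. If it has more than one point, the balls of radius $\frac12$
about its points are disjoint, and each contains length at least $\frac12$ of
$\partial\Omega$. In any case it has at most $2L$ points. By proposition
\ref{prop:cells}, the balls of radius $R_0+1$ about these points cover $\Omega$.
Thus $\area(\Omega)\leq4\pi(R_0+1)^2L$.

Suppose that $L<1$. Take $x\in\partial\Omega$ and any $r\in(2L,2)$. Then
$\partial\Omega\subset\psi_x(\D_r)$. The complement of this disc in $M$ is
connected and does not meet $\partial\Omega$. It contains a ball of radius
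$R_0$, so it cannot lie in $\Omega$, and hence it is disjoint from $\Omega$.
Letting $r\to2L$ we get $\area(\Omega)\leq8\pi L^2\leq8\pi L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}\ref{it:length}]
We first check that $\Nd$ is connected. Suppose that it is the disjoint union of
two non-empty compact sets $N_1,N_2$. The boundary of each Neumann domain is a
connected subset of $\Nd$, so it lies in one of them. Let $M_i$ be the union of
$N_i$ and of all Neumann domains whose boundary lies in $N_i$. A ball which is
centered on $N_i$ and misses the other set is contained in $M_i$, because every
Neumann domain which meets the ball has a boundary point in it. So $M_1$ and
$M_2$ are open and partition $M$, which is impossible.

Every ball of radius $R_0$ meets $\Nd$. In particular $\Nd$ is not contained in
a ball of radius $1$. Being connected, it therefore has length at least $1$ in
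every ball of radius $R_0+1$. Let $r\geq2(R_0+1)$ and choose a maximal
$2(R_0+1)$-separated subset of $B_{r/2}(x)$. It has at least
$\area(B_{r/2}(x))/(8\pi(R_0+1)^2)$ points. The balls of radius $R_0+1$ about
these points are disjoint and lie in $B_r(x)$. Adding up their contributions
proves the claim.
\end{proof}

\subsection{Long Neumann lines}

The example below is a perturbed plane wave. Its valleys contain many saddle
points, while its ridges are monotone over distances of order one. The Neumann
lines which start in a valley climb to a ridge and then have to follow it.

\begin{proof}[Proof of proposition \ref{prop:long}]
Identify $\R^2$ with $\mathbb C$, and let $\mathbb T$ be the flat torus on which
the functions $e^{i\langle\xi,x\rangle}$, $\xi\in\Z[e^{i\pi/3}]$, are the
characters. For a large integer $n$ put $\xi=n+i\sqrt3$ and
$\la=|\xi|^2=n^2+3$, and write
\[
X=\langle\xi,x\rangle,\qquad X_\pm=\langle e^{\pm i\pi/3}\xi,x\rangle,\qquad
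X'=\langle\bar\xi,x\rangle .
\]
Then $X_++X_-=X$ and $X'=X-2\sqrt3\,x_2$. The function
\[
f=\cos X+\eps w,\qquad w=\cos X_+-\cos X_-+\cos X',
\]
is an eigenfunction with eigenvalue $\la$. We fix $n$ and let $\eps>0$ be
sufficiently small.

The critical set of $\cos X$ consists of the ridges, $\cos X=1$, and the
valleys, $\cos X=-1$. They are closed geodesics which make an angle $O(1/n)$
with the $x_2$-axis, and the Hessian of $\cos X$ is non-degenerate in their
normal direction. We have
\[
w=\cos(2\sqrt3\,x_2)\ \text{ on the ridges},\qquad
w=2\cos X_+-\cos(2\sqrt3\,x_2)\ \text{ on the valleys}.
\]
Along a valley, $X_+$ changes at the rate $\frac12\sqrt{3\la}$. So for large $n$
both restrictions of $w$ are Morse functions, and on the valleys consecutive
local maxima are $O(\la^{-1/2})$ apart. By the implicit function theorem, $f$ is
a Morse function for small $\eps$, and its critical points are
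$O(\eps)$-perturbations of those of the two restrictions. Each local maximum of
$w$ along a valley gives a saddle point of $f$.

Fix a small rectangle, independent of $n$, in the set
$\{|\sin(2\sqrt3\,x_2)|>\frac12\}$. It is crossed by at least $c\sqrt\la$
segments of valleys, so it contains at least $c\la$ of these saddle points. Let
$r$ be one of them, and let $x(t)$ be a solution of $\dot x=\nabla f$ which
leaves $r$. Its trajectory is a Neumann line. We show that it has length at
least $\frac1{10}$.

Lift to the plane and consider the strip around the valley on which
$\cos X<-\frac12$. There the second derivative of $f$ normal to the valley is at
least $\la/3$, and the other second derivatives are $O(\eps)$. Let $d_1,d_2$ be
the normal and tangential components of $x(t)-r$, and put $Q=d_1^2-d_2^2$. The
trajectory leaves $r$ along an eigenvector of the Hessian which is almost normal
to the valley, so $Q>0$ for very negative $t$. As long as $x(t)$ is in the strip
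and $Q>0$, we have
\[
\dot Q\geq\tfrac23\la\,d_1^2-O(\eps)(d_1^2+d_2^2)\geq\tfrac12\la\,Q .
\]
Hence $x(t)$ leaves the strip, and from then on $f\geq-\frac12-O(\eps)$. Its
endpoint must therefore be one of the critical points near the ridges. At those
points $\sin(2\sqrt3\,x_2)=O(\eps)$. So $x_2$ changes along the trajectory by at
least $\pi/(12\sqrt3)-O(\eps)>\frac1{10}$.

Trajectories which leave different saddle points are disjoint, and the
proposition follows.
\end{proof}

\subsection{On the outer radius of Neumann domains}

Far below the wavelength an eigenfunction is almost harmonic. We start from a
harmonic polynomial with two degenerate saddle points, and turn one of them into
a maximum and the other into a minimum.

\begin{proof}[Proof of proposition \ref{prop:small}]
Let $z=x+iy$ be a stereographic coordinate on the sphere. For $1\leq k\leq n$
there is a spherical harmonic of degree $n$ of the form
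$Y_k(z)=\RE(z^k)\,h_k(|z|^2)$, with $h_k$ smooth and $h_k(0)=1$. Put
\[
F(z)=z-\tfrac23z^3+\tfrac15z^5,\qquad\text{so that}\qquad F'(z)=(1-z^2)^2,
\]
and
\[
u(z)=c_1\eps^{-1}Y_1(\eps z)+c_3\eps^{-3}Y_3(\eps z)
+\tfrac15\eps^{-5}Y_5(\eps z).
\]
This is a spherical harmonic of degree $n$, written in a coordinate dilated by
$1/\eps$. It is odd in $x$ and even in $y$. We determine $c_1$ and $c_3$ from
the linear conditions
\[
u_x(1)=0,\qquad u_{xx}(1)=u_{yy}(1).
\]
As $\eps\to0$ they become $c_1+3c_3+1=0$ and $12c_3+8=0$. So for small $\eps$
they have a unique solution, and $u\to\RE F$ in $C^\infty_{\rm loc}$.

Since $u(1)\to\frac8{15}>0$, the eigenvalue equation gives $\Delta_0u(1)<0$. By
symmetry $u_y=u_{xy}=0$ on the real axis. Hence $q=1$ is a non-degenerate local
maximum, and $p=-1$ is a non-degenerate local minimum. Moreover $u_x>0$ on
$(-1,1)$. Away from the endpoints this follows from $F'>0$. Near $1$ it follows
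from $u_x(1)=0$, $u_{xx}(1)<0$ and $u_{xxx}>0$, the last inequality because
$F'''(1)=8$. Near $-1$ it follows by symmetry. Thus the segment $(-1,1)$ is a
flow line from $q$ to $p$.

The two extrema, and the existence of a flow line between them, persist under
small perturbations of $u$. The differentials of the spherical harmonics of
degree $n$ span every cotangent space, so by Sard's theorem Morse functions are
dense among them. We may therefore assume that $u$ is a Morse-eigenfunction, at
the price of moving $p$ and $q$ slightly.

Let $A$ be the union of the two discs $|z\mp1|\leq\frac12$, and put
$C_1=\max_A|F|$. Choose $R>2$ such that $|F|>C_1+2$ on $|z|=R$. We claim that,
for small $\eps$, no flow line from $q$ to $p$ reaches this circle. Suppose that
one does, and consider its last passage from $A$ to the circle before it first
arrives there. On this piece $|F'|$ is bounded below. The metric is conformal to
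the Euclidean one, $u$ is $C^1$-close to $\RE F$, and the gradients of $\RE F$
and $\IM F$ are orthogonal. Hence along the piece
\[
\Big|\frac{d\,\IM F}{du}\Big|
=\frac{|\langle\nabla\IM F,\nabla u\rangle|}{|\nabla u|^2}\leq\frac12 .
\]
Along the whole flow line $u$ is monotone and $|u|<\frac23$. At the point of
arrival we therefore have $|\IM F|\leq C_1+1$ and $|\RE F|\leq1$. This
contradicts the choice of $R$.

The non-empty set $W^s(p)\cap W^u(q)$ is thus contained in $\{|z|<R\}$, which is
a spherical cap of diameter at most $4R\eps$. In particular $u$ has a saddle
point, since otherwise this set would be the sphere with two points removed.
Each of its components is a Neumann domain, and $\eps$ is arbitrarily small.
\end{proof}

\section{Summary}

\noindent The Neumann partition shares with the nodal partition its most basic
metric property: its domains are at most a bounded number of wavelengths wide.
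The lower bound $c\sqrt\la$ on the total length is common to both as well. The
analogy stops there. Nodal domains cannot be smaller than the wavelength, while
Neumann domains can (proposition \ref{prop:small}). The nodal length on an
analytic surface is $O(\sqrt\la)$, while many Neumann lines may run side by side
along one crest (proposition \ref{prop:long}).

The proof of the bound on the inner radius does not use the Neumann boundary
condition. It uses only that the level sets of $f$ in the domain form a trivial
family of lines. In this respect the result is a counterpart, for
eigenfunctions, of the theory of univalent functions.

Our results say nothing about the first three problems of \cite{BF}, which
concern the spectral position and the number of Neumann domains. They also leave
the following questions open.

\begin{enumerate}
\item The constants in theorem \ref{thm:main} come from compactness and are not
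explicit. What are the optimal bounds for the inner radius and for
$\rho(\Omega)$?
\item On which surfaces does the largest area of a Neumann domain tend to zero
as $\la\to\infty$? In view of remark \ref{rem:area} and \cite{GY}, one may
expect a local rotational symmetry to be the only obstruction.
\item What is the largest possible order of $\length(\Nd)$ on a flat torus or on
the round sphere?
\end{enumerate}

\end{document}
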